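# Thin sets, free sets and the number of colours: short proofs of Patey's separations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patey proved that the thin set and free set theorems preserve any fixed finite number of non-c.e. definitions, and hence do not imply Ramsey's theorem for pairs. He also proved that $\mathsf{SRT}^n_k\not\le_c\mathsf{RT}^n_\ell$ for $k>\ell$. We derive both results at full strength from one compactness lemma and two short forcing arguments. The induction on the dimension uses no cohesive sets and no non-effective instances. The free set argument needs no trapped functions and no induction of its own. The proof also improves Patey's bound on the number of colours, and it gives the optimal Catalan upper bound of Cholak and Patey as a special case.

## 1. Introduction

### The statements

Write $f[H]^n$ for the set of values of $f$ on the $n$-subsets of $H$. All solutions $H$ below are required to be infinite.

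- $\mathsf{RT}^n_{<\infty,d}$: every finite colouring $f$ of $[\omega]^n$ has an $H$ with $|f[H]^n|\le d$.
- $\mathsf{RT}^n_\ell$: every $f:[\omega]^n\to\ell$ has an $H$ with $|f[H]^n|=1$.
- $\mathsf{TS}^n_\ell$: every $f:[\omega]^n\to\ell$ has an $H$ with $f[H]^n\ne\ell$. The case $\ell=\omega$ is written $\mathsf{TS}^n$.
- $\mathsf{FS}^n$: every $f:[\omega]^n\to\omega$ has an $H$ with $f(\sigma)\notin H\setminus\sigma$ for all $\sigma\in[H]^n$.

$\mathsf{TS}$ and $\mathsf{FS}$ assert $\mathsf{TS}^n$ and $\mathsf{FS}^n$ for all $n$. $\mathsf{SRT}$ and $\mathsf{STS}$ are the restrictions to *stable* colourings, those for which $\lim_s f(\sigma\cup\{s\})$ always exists. $\mathsf{SADS}$ says that every linear order of type $\omega+\omega^*$ has an infinite monotone sequence. We write $\mathsf P\le_c\mathsf Q$ if every $\mathsf P$-instance $I$ computes a $\mathsf Q$-instance each of whose solutions, joined with $I$, computes a solution to $I$.

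The following device treats non-c.e. sets and hyperimmune sets together. A *target* is a function $h:\omega\to\omega\cup\{\infty\}$. A partial function $\varphi$ *bounds* $h$ if its domain is $\{x:h(x)<\infty\}$ and $\varphi\ge h$ on that domain. Thus $\varphi$ fails to bound $h$ exactly when, for some $x$,

$$\varphi(x){\downarrow}<h(x),\qquad\text{or}\qquad \varphi(x){\uparrow}\ \text{ and }\ h(x)<\infty. \tag{1}$$

A set $Z$ *preserves* $h$ if no partial $Z$-computable function bounds $h$. There are two examples.

- If $h$ is $0$ on $B$ and $\infty$ elsewhere, then $Z$ preserves $h$ iff $B$ is not $Z$-c.e.
- If $h$ lists an infinite set $B$ in increasing order, then $Z$ preserves $h$ iff $B$ is $Z$-hyperimmune.

Given targets $h_0,\dots,h_{k-1}$, call a set *good* if it preserves all of them. A problem *preserves $k$ targets* if, for any $k$ targets and any good $Z$, every $Z$-computable instance has a solution $H$ with $Z\oplus H$ good. It does so *strongly* if this holds for arbitrary instances.

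Let $C_0,C_1,C_2,\ldots=1,1,2,5,14,\ldots$ be the Catalan numbers, and put $w_n=k^{n-1}C_{n-1}$. Equivalently,

$$w_1=1,\qquad w_n=kD_n\quad\text{where}\quad D_n=\sum_{0<t<n}w_tw_{n-t}\qquad(n\ge2).$$

**Theorem A.** *Let $k,n\ge1$.*

1. *$\mathsf{RT}^n_{<\infty,w_n}$ and $\mathsf{FS}^n$ preserve $k$ targets.*
2. *$\mathsf{RT}^n_{<\infty,w_{n+1}}$ and $\mathsf{FS}^n$ strongly preserve $k$ targets. Hence so do $\mathsf{TS}^n$ and $\mathsf{TS}^n_\ell$ for $\ell>k^nC_n$.*

**Theorem B.** *For $k\ge2$, the theory*

$$\mathsf{RCA}_0+\mathsf{WKL}+\mathsf{COH}+\mathsf{EM}+\mathsf{RRT}^2_2+\Pi^0_1\mathsf G+\mathsf{FS}+\mathsf{TS}+\{\mathsf{TS}^n_{w_n+1}:n\ge1\}$$

*implies neither $\mathsf{STS}^2_k$ nor $\mathsf{SADS}$, even over $\omega$-models. Since $w_2=k$, this theory contains $\mathsf{TS}^2_{k+1}$.*

**Theorem C.** *Let $n,k,\ell\ge2$. If $k>\ell$, then $\mathsf{SRT}^n_k\not\le_c\mathsf{RT}^n_\ell$. If $k<\ell$, then $\mathsf{STS}^n_k\not\le_c\mathsf{TS}^n_\ell$.*

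### Previous proofs

Apart from the numerical bounds, these are the main theorems of Patey [8, §§3–4]. There Theorem A is stated for non-c.e. definitions; the hyperimmunity versions are in [9, 10]. We do not treat the separate study of cohesive degrees in [8, §2].

Patey's proof of Theorem A follows Wang's proof of strong cone avoidance [13]. It alternates between effective and arbitrary instances.

- A forcing argument handles arbitrary colourings of singletons.
- Cohesive sets turn strong preservation in dimension $n-1$ into preservation in dimension $n$.
- A four-step construction, using generalized cohesiveness and a further forcing, recovers strong preservation in dimension $n$.
- Free sets need a second alternating induction, together with a reduction to "left trapped" functions.

Liu and Patey [7] use the same scheme. The first half of Theorem C is proved in [8] by another forcing, an induction on the number of colours, and cohesiveness.

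Cholak and Patey [2] showed that $\mathsf{RT}^n_{<\infty,d}$ has strong cone avoidance iff $d\ge C_n$. Patey [11] deduced strong cone avoidance of $\mathsf{FS}^n$ from their analysis without further forcing. Cone avoidance cannot give Theorem B, however, because $\mathsf{RT}^2_2$ also has it [12].

### What is new

To my knowledge, the following two arguments are new.

**A direct induction on effective instances (§3).** To add a finite block $E$ to a solution, we must control the $n$-sets inside $E$ and those that straddle $E$ and the future reservoir. The colouring is available as an oracle, so the first kind can simply be checked. We guess only the colours of the second kind, and such a guess is a colouring of sets of size *less than $n$*. Both outcomes of the forcing question therefore need only effective instances of lower dimension. The base case is the computable pigeonhole principle. The case $n=2$ also yields Theorem C.

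**Free sets by absorbing the guess (§4).** We let the instance be set-valued and make it part of the forcing condition. When a guess prevents a computation from converging, we add that guess to the instance instead of finding a free set for it.

Strong preservation then becomes a corollary, and the separations do not use it. No priority argument is needed.

The bound also improves. For strong preservation, [8] allows $k^n$ times $1,2,6,22,\dots$ colours, whereas we allow $k^n$ times $1,2,5,14,\dots$. Preserving one non-c.e. definition implies cone avoidance. So for $k=1$ we reprove the upper bound of [2], and their lower bound shows that Theorem A is optimal in that case.

Several ingredients are borrowed. Finding finitely many blocks by compactness, and only afterwards thinning the reservoir, goes back to Seetapun's argument for pairs [12]; see also [3, 6, 9]. Wang [13] uses $\Pi^0_1$ classes of guessed colourings. Free sets for set-valued maps appear in [1]. Lemmas 2 and 7 and the auxiliary arguments of §6 are known in substance, and we include their proofs. Beyond textbook computability, such as the limit lemma and the low basis theorem [5], nothing is assumed.

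## 2. The compactness lemma

Fix targets $h_0,\dots,h_{k-1}$. To make $Z\oplus G$ good, we meet the requirements

$$\mathcal R_{e,j}:\qquad \Phi_e^{Z\oplus G}\text{ does not bound }h_j .$$

We write $F<X$ if every element of $F$ is below every element of $X$. For finite $F$, a computation $\Phi_e^{Z\oplus F}(x)$ counts as convergent only if all its queries to $F$ are at most $\max F$. It then persists to all end-extensions of $F$.

**Lemma 1.** *Let $A$ preserve $h$. Suppose we are given a $\Pi^0_1(A)$ class $\mathcal K\subseteq2^\omega$ of "guesses" and an $A$-computable set of "moves". Suppose each move $m$ comes, uniformly in $A$, with a partial $A$-computable function $\varphi_m$ and a clopen set $U_m$. Say that a guess $g$ "allows" $m$ if $g\in U_m$. Then for some $x$, one of the following holds.*

**(a)** *There are finitely many moves $m$, each with $\varphi_m(x){\downarrow}<h(x)$, such that every guess allows one of them.*

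**(b)** *We have $h(x)<\infty$, and some guess allows no move $m$ with $\varphi_m(x){\downarrow}$.*

*Proof.* On input $x$, search for a finite set $I$ of moves such that $\varphi_m(x){\downarrow}$ for all $m\in I$ and $\mathcal K\subseteq\bigcup_{m\in I}U_m$. For the first $I$ found, put $\psi(x)=\max_{m\in I}\varphi_m(x)$, with $\max\emptyset=0$. The function $\psi$ is partial $A$-computable, so it does not bound $h$. The first alternative of (1) gives (a). By compactness, the second gives (b). ∎

The guesses witnessing (b) form a $\Pi^0_1(A)$ class.

**Lemma 2** (cf. [5, 14]). *$\mathsf{WKL}$ preserves $k$ targets.*

*Proof.* Let $Z$ be good and let $\mathcal K$ be a nonempty $\Pi^0_1(Z)$ class. Apply Lemma 1 to $h_j$, taking binary strings $m$ as moves, with $U_m=[m]$ and $\varphi_m=\Phi_e^{Z\oplus m}$. In case (a), every member of $\mathcal K$ meets $\mathcal R_{e,j}$. In case (b), every member of a nonempty $\Pi^0_1(Z)$ subclass does. Treat the requirements in turn, and take a point in the intersection of the resulting classes. ∎

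A *good ideal* is a countable Turing ideal of good sets. If countably many problems preserve $k$ targets, then every good $Z$ lies in a good ideal that is an $\omega$-model of all of them: adjoin solutions one at a time, dovetailing over the instances.

Call the infinite members of a good ideal $\mathcal M$ *reservoirs*. We use two facts.

- **Choosing a guess.** If $\mathcal M\models\mathsf{WKL}$ and the data of Lemma 1 are computable in a member of $\mathcal M$, then the guess in (b) can be taken in $\mathcal M$.
- **Thinning.** Suppose $\mathcal M\models\mathsf{RT}^t_{<\infty,w_t}$ for $1\le t\le r$. Take a reservoir $X$ and finitely many finite colourings in $\mathcal M$, each defined on some $[X]^t$ with $1\le t\le r$. Treating them one after another gives a reservoir $Y\subseteq X$ on which each colouring of dimension $t$ takes at most $w_t$ values.

## 3. Colourings

**Proposition 3.** *Let $n\ge2$. Let $\mathcal M$ be a good ideal satisfying $\mathsf{WKL}$ and $\mathsf{RT}^t_{<\infty,w_t}$ for $0<t<n$. Let $Z$ and $f:[\omega]^n\to\ell$ belong to $\mathcal M$, with $\ell$ finite.*

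*Then there are sets of colours $T_0,\dots,T_{k-1}$, each of size at most $D_n$, with the following property. For every nonempty $J\subseteq k$ there is an infinite $G$ such that $f[G]^n\subseteq\bigcup_{j\in J}T_j$ and $Z\oplus G$ preserves $h_j$ for all $j\in J$.*

*Proof.* For $\sigma<Y$ with $0<|\sigma|<n$, write

$$f(\sigma,Y)=\{f(\sigma\cup\tau):\tau\in[Y]^{n-|\sigma|}\}.$$

**Palettes.** For a reservoir $X$, let $\mathcal L(X)$ be the family of all $S\subseteq\ell$ such that $f(\{a\},Y)\subseteq S$ for some $a\in X$ and some reservoir $Y\subseteq X$ above $a$. This finite family can only shrink when $X$ shrinks. So we can fix a reservoir $X_0$ such that $\mathcal L(X)$ has the same value $\mathcal L$ for all reservoirs $X\subseteq X_0$.

Call the members of $\mathcal L$ *palettes*. Any set of colours containing a palette is a palette. We build one set $G_S$ for each palette $S$.

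**Conditions.** A condition consists of a reservoir $X\subseteq X_0$ and, for each palette $S$, a finite set $F_S<X$ such that

$$\text{every $n$-subset of $F_S\cup X$ that meets $F_S$ has its colour in $S$.}$$

We start with $X_0$ and all $F_S$ empty. An extension adds elements of $X$ to the sets $F_S$ and shrinks $X$. A condition *forces* a requirement on side $S$ if the requirement is met by every infinite $G$ with $F_S\subseteq G\subseteq F_S\cup X$ and $f[G]^n\subseteq S$.

Let $E\subseteq X$ be finite and let $Y\subseteq X$ be a reservoir above $E$. We may add $E$ to $F_S$ and replace $X$ by $Y$, provided that

$$f[E]^n\subseteq S\quad\text{and}\quad f(\sigma,Y)\subseteq S\ \text{ for all }\sigma\subseteq E\text{ with }0<|\sigma|<n. \tag{2}$$

In particular, since $S\in\mathcal L(X)$, we can always add one more point to $F_S$.

Call $\mathcal B\subseteq\mathcal L$ *large* if every palette of size at most $D_n$ is contained in some member of $\mathcal B$.

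**Claim.** *Let $j<k$, let $\mathcal B$ be large, and let $(e_S)_{S\in\mathcal B}$ be indices. Every condition has an extension that forces $\mathcal R_{e_S,j}$ on side $S$ for some $S\in\mathcal B$.*

We apply Lemma 1 to $h_j$ with the following data.

- A guess $g$ assigns to each $\sigma\subseteq X$ with $0<|\sigma|<n$ a set $g(\sigma)$ of at most $w_{n-|\sigma|}$ colours. When $|\sigma|=1$, this set must be a palette.
- A move is a pair $(S,E)$ with $S\in\mathcal B$, $E\subseteq X$ finite, and $f[E]^n\subseteq S$. Its function is $\Phi_{e_S}^{Z\oplus(F_S\cup E)}$.
- The guess $g$ allows $(S,E)$ if $g(\sigma)\subseteq S$ for all $\sigma\subseteq E$ with $0<|\sigma|<n$.

These data are effective in $Z\oplus f\oplus X\in\mathcal M$.

*Case (a).* Let $P\subseteq X$ be a nonempty finite set containing the sets $E$ of the finitely many moves. Apply thinning to the colourings $\tau\mapsto f(\sigma\cup\tau)$, for $\sigma\subseteq P$ with $0<|\sigma|<n$. They have dimension less than $n$. We obtain a reservoir $Y\subseteq X$ above $P$ with $|f(\sigma,Y)|\le w_{n-|\sigma|}$ for all these $\sigma$.

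For $a\in P$, the set $f(\{a\},Y)$ is a palette by definition. So the map $\sigma\mapsto f(\sigma,Y)$ extends to a guess: repeat one of these palettes on the remaining singletons, and use $\emptyset$ elsewhere. This guess allows one of the finitely many moves, say $(S,E)$. Then (2) holds, and the resulting extension forces $\Phi_{e_S}^{Z\oplus G}(x){\downarrow}<h_j(x)$ on side $S$.

*Case (b).* Take the witnessing guess $g$ in $\mathcal M$. By thinning, find a reservoir $Y\subseteq X$ such that $g$ takes at most $w_t$ values on $[Y]^t$, for each $0<t<n$. Let $T$ be the union of all these values. Then $T$ contains a palette, so it is one, and

$$|T|\le\sum_{0<t<n}w_tw_{n-t}=D_n .$$

Choose $S\in\mathcal B$ containing $T$. For every finite $E\subseteq Y$ with $f[E]^n\subseteq S$, the pair $(S,E)$ is a move allowed by $g$, so its function diverges at $x$. Replacing $X$ by $Y$ therefore forces $\Phi_{e_S}^{Z\oplus G}(x){\uparrow}$ on side $S$, while $h_j(x)<\infty$. This proves the claim.

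**Construction.** Build a sequence of extensions that applies the claim to each of the countably many triples $(j,\mathcal B,(e_S))$ and enlarges each $F_S$ infinitely often. Let $G_S$ be the union of the successive sets $F_S$. Then $G_S$ is infinite and $f[G_S]^n\subseteq S$.

For $j<k$, let $\mathcal B_j$ be the family of palettes $S$ such that $Z\oplus G_S$ does not preserve $h_j$. This family is not large, since otherwise we would have applied the claim to indices witnessing these failures. Hence some palette $T_j$ of size at most $D_n$ is contained in no member of $\mathcal B_j$. Given $J$, take $G=G_S$ with $S=\bigcup_{j\in J}T_j$. ∎

**Corollary 4.** *$\mathsf{RT}^n_{<\infty,w_n}$ preserves $k$ targets.*

*Proof.* For $n=1$, every instance computes a solution. For $n\ge2$, Lemma 2 and the induction hypothesis put any good $Z$ in an ideal as in Proposition 3. Take $J=k$. The resulting set uses at most $kD_n=w_n$ colours. ∎

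**Corollary 5.** *If $Z$ is good, every $Z$-computable $f:[\omega]^2\to\ell$ has an infinite homogeneous set $G$ such that $Z\oplus G$ preserves at least $\lceil k/\ell\rceil$ of the targets.*

*Proof.* Since $D_2=1$, each $T_j$ consists of a single colour. Some colour occurs for at least $\lceil k/\ell\rceil$ indices $j$. Let $J$ be the set of those indices. ∎

## 4. Free sets

Fix $n\ge1$. A *set mapping* $p$ assigns a set $p(\sigma)\subseteq\omega$ to each $\sigma\subseteq\omega$ with $|\sigma|\le n$, including $\sigma=\emptyset$. Its *width* is $\sup_\sigma|p(\sigma)|$. A set $H$ is *$p$-free* if $p(\sigma)\cap H\subseteq\sigma$ for all $\sigma\subseteq H$ with $|\sigma|\le n$.

We identify $p$ with the relation $\{(\sigma,y):y\in p(\sigma)\}$. With this coding, the set mappings of width at most $b$ form a $\Pi^0_1$ class in Cantor space. For finite $E$, the property "$E$ is $p$-free" is clopen in $p$.

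**Proposition 6.** *If $Z$ is good, every $Z$-computable set mapping $p_0$ of finite width has an infinite free set $G$ with $Z\oplus G$ good.*

*Proof.* By Lemma 2 and Corollary 4, $Z$ lies in a good ideal $\mathcal M$ satisfying $\mathsf{WKL}$ and $\mathsf{RT}^t_{<\infty,w_t}$ for $1\le t\le n$.

A condition is a triple $(F,X,p)$, where $X$ is a reservoir, $F<X$ is a finite *stem*, and $p\in\mathcal M$ is a set mapping of finite width. It stands for the class

$$\{F\cup H: H\subseteq X\text{ is $p$-free}\},$$

where $H$ may be finite. Extension is inclusion of these classes. We start with $(\emptyset,\omega,p_0)$.

Fix a condition $(F,X,p)$, and let $b$ be the width of $p$. A *guess* is any set mapping of width at most $b'=b(1+w_1+\dots+w_n)$.

**Claim.** *For every finite $P\subseteq X$ there is a guess $g$ such that, for every $g$-free $E\subseteq P$, some extension has stem $F\cup E$.*

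By thinning, choose a reservoir $Y\subseteq X$ above $P$ such that the finite colouring $\tau\mapsto p(\sigma\cup\tau)\cap P$ takes at most $w_t$ values on $[Y]^t$, for all $\sigma\subseteq P$ and $1\le t\le n-|\sigma|$. For $\sigma\subseteq P$ put

$$g(\sigma)=P\cap\bigcup\{p(\sigma\cup\tau):\tau\subseteq Y,\ |\sigma\cup\tau|\le n\},$$

and put $g(\sigma)=\emptyset$ for other $\sigma$. The empty $\tau$ contributes at most $b$ points, and the sets $\tau$ of size $t$ together contribute at most $bw_t$. So $g$ is a guess.

Given a $g$-free $E\subseteq P$, put

$$q(\tau)=\bigcup\{p(\sigma\cup\tau):\sigma\subseteq E,\ |\sigma\cup\tau|\le n\}.$$

Then $q\in\mathcal M$ has finite width. To see that $(F\cup E,Y,q)$ is an extension, let $H\subseteq Y$ be $q$-free. We check that $E\cup H$ is $p$-free. Suppose $y\in p(\sigma\cup\tau)$, with $\sigma\subseteq E$ and $\tau\subseteq H$.

- If $y\in E$, then $y\in g(\sigma)$, so $y\in\sigma$.
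- If $y\in H$, then $y\in q(\tau)$, so $y\in\tau$.

This proves the claim.

**Enlarging the stem.** Apply the claim with $|P|>b'$, and pick $a\in P\setminus g(\emptyset)$. The set $\{a\}$ is $g$-free.

**Meeting $\mathcal R_{e,j}$.** Apply Lemma 1 to $h_j$. The moves are the finite sets $E\subseteq X$, with functions $\Phi_e^{Z\oplus(F\cup E)}$. A guess $g$ allows $E$ if $E$ is $g$-free.

In case (a), apply the claim to the union $P$ of the finitely many moves. The resulting guess allows one of them, say $E$. An extension with stem $F\cup E$ ensures $\Phi_e^{Z\oplus G}(x){\downarrow}<h_j(x)$.

In case (b), take the witnessing guess $g$ in $\mathcal M$ and pass to $(F,X,p\cup g)$. For every infinite $G$ in this class, all finite subsets of $G\setminus F$ are allowed by $g$. Hence $\Phi_e^{Z\oplus G}(x){\uparrow}$, while $h_j(x)<\infty$.

Now meet all the requirements in turn, enlarging the stem at each step. Let $G$ be the union of the stems. Freeness depends only on finite subsets, so $G$ belongs to the class of every condition used. Thus $G$ is infinite and $p_0$-free, and $Z\oplus G$ is good. ∎

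Given $f:[\omega]^n\to\omega$, take $p_0(\sigma)=\{f(\sigma)\}$ on $n$-sets and $p_0(\sigma)=\emptyset$ on smaller sets. Together with Corollary 4, this proves Theorem A(1).

## 5. Arbitrary instances

The passage to arbitrary instances is Patey's jump inversion argument; see [2, Theorem 1.5].

**Lemma 7.** *Let $Z$ be good and let $f:[\omega]^n\to\ell$ be arbitrary, with $\ell\le\omega$. There is $\hat f:[\omega]^{n+1}\to\ell$ such that $Z\oplus\hat f$ is good and $\lim_s\hat f(\sigma\cup\{s\})=f(\sigma)$ for all $\sigma$.*

*Proof.* A condition is a finite part $\rho$ of $\hat f$, together with finitely many *locked* $n$-sets. If $\sigma$ is locked, every newly assigned value at a set $\sigma\cup\{s\}$ with $s>\max\sigma$ must be $f(\sigma)$.

The permitted finite extensions $\rho'$ of $\rho$ form a computable set, since only finitely many values of $f$ are involved. Use them as the moves in Lemma 1, with functions $\Phi_e^{Z\oplus\rho'}$ and with $\mathcal K=U_{\rho'}=2^\omega$. In case (a), some extension ensures $\mathcal R_{e,j}$. In case (b), the current condition already does. Interleave these steps with steps that make $\hat f$ total and lock every $\sigma$. ∎

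*Proof of Theorem A(2).* Let $H$ be infinite and $\sigma\in[H]^n$. For all large $s\in H$ we have $f(\sigma)=\hat f(\sigma\cup\{s\})$ and $s>f(\sigma)$. Hence $f[H]^n\subseteq\hat f[H]^{n+1}$, and $H$ is free for $f$ whenever it is free for $\hat f$. Apply Theorem A(1) to $\hat f$, over the good set $Z\oplus\hat f$. For $\mathsf{TS}^n$, first replace $f$ by $\min(f,w_{n+1})$. ∎

## 6. The separations

### A hard colouring

Given $Z$ and $k\ge2$, there is a $Z'$-computable $c:\omega\to k$ such that each set $N_j=\{x:c(x)\ne j\}$ is $Z$-hyperimmune. We build $c$ by finite extensions. To treat the pair $(e,j)$ when $c$ has been defined below $s$, ask $Z'$ whether $\Phi^Z_e(s)$ converges. If it does, append the colour $j$ until the length exceeds $\Phi_e^Z(s)$. In either case, then append each colour once.

Let $h_j$ list $N_j$ in increasing order. The step above ensures $\Phi_e^Z(s){\uparrow}$ or $\Phi_e^Z(s)<h_j(s)$. So $Z$ is good for these $k$ targets.

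Now take $Z=\emptyset^{(n-2)}$ with $n\ge2$. The iterated limit lemma gives a computable stable $f_c:[\omega]^n\to k$ with

$$c(x)=\lim_{s_1}\cdots\lim_{s_{n-1}}f_c(\{x,s_1,\dots,s_{n-1}\}).$$

If $f_c$ omits the colour $j$ on an infinite set $W$, then taking the limits along $W$ shows that $W\subseteq N_j$. The increasing enumeration of $W$ then bounds $h_j$. Therefore:

$$\text{if $H$ preserves $h_j$, then $j\in f_c[W]^n$ for every infinite $W\le_T H$.} \tag{3}$$

### Proof of Theorem C

We use Jockusch's reduction of dimension [4]:

*If $f$ is an $A$-computable finite colouring of $[\omega]^n$, $n\ge2$, and $B$ has PA degree over $A^{(n-2)}$, then $B$ computes an infinite set on which $f(\sigma)$ depends only on the two least elements of $\sigma$.*

Here is the proof. The case $n=2$ is trivial. For $n\ge3$, let $X_0=\omega$ and $a_s=\min X_s$. Split the points $y\in X_s\setminus\{a_s\}$ according to the values $f(\sigma\cup\{y\})$ for $\sigma\in[\{a_0,\dots,a_s\}]^{n-1}$. Let $X_{s+1}$ be an infinite piece.

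Finiteness of a piece is $\Sigma^0_1(A')$, so any $Q$ of PA degree over $A'$ can make these choices. On $\{a_0,a_1,\dots\}$, the colour of a set does not depend on its last element. For $n=3$, take $Q=B$. For $n>3$, use the low basis theorem to choose $Q$ with $Q'\equiv_TA''$. Then $Q^{(n-3)}\equiv_TA^{(n-2)}$, and induction applies to the induced $Q$-computable colouring of $(n-1)$-sets.

To prove the theorem, take $Z=\emptyset^{(n-2)}$, and take $h_j$ and $f_c$ as above. By Lemma 2, there is a good $B\ge_TZ$ of PA degree over $Z$. Let $f:[\omega]^n\to\ell$ be computable. On some infinite $B$-computable set, $f$ is given by a $B$-computable colouring of pairs.

If $k>\ell$, Corollary 5 gives an infinite $f$-homogeneous set $H$ that preserves two of the targets. By (3), $H$ computes no infinite homogeneous set for $f_c$.

If $k<\ell$, Corollary 4 gives a good infinite $H$ with $|f[H]^n|\le w_2=k<\ell$. By (3), $H$ computes no infinite thin set for $f_c$.

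In both cases the computable stable colouring $f_c$ witnesses the non-reducibility. ∎

### The remaining principles of Theorem B

The other four principles also preserve $k$ targets. This is known for non-c.e. definitions [14] and for hyperimmunity [9], and the proofs are short in our setting.

**$\Pi^0_1\mathsf G$** asks for a real meeting each of a uniformly $\Pi^0_1$ sequence of dense sets of strings. Run the proof of Lemma 7 with binary strings and no locks, meeting the dense sets along the way.

**$\mathsf{RRT}^2_2$** asks, given a colouring of pairs that uses each colour at most twice, for an infinite set on which it is injective. Following [13], list the pairs computably. Let $p(\sigma)$ be the earlier pair with the same colour as $\sigma$ if there is one, and $\emptyset$ otherwise. Every infinite $p$-free set is a solution, so Proposition 6 applies.

**$\mathsf{EM}$** asks for an infinite transitive subtournament of a tournament on $\omega$. Work in a good ideal that contains $Z$ and satisfies $\mathsf{WKL}$. A condition is a stem and reservoir $F<X$ such that $F\cup H$ is transitive for every transitive $H\subseteq X$. The guesses are the maps $g:X\to2$. The moves are the finite transitive sets $E\subseteq X$, with functions $\Phi_e^{Z\oplus(F\cup E)}$, and $g$ allows $E$ if $g$ is constant on $E$.

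Given a finite $P\subseteq X$, thin $X$ to a reservoir $Y>P$ such that, for each $a\in P$, all edges between $a$ and $Y$ have one direction $g(a)$. If this $g$ allows a move $E\subseteq P$, then $(F\cup E,Y)$ is a condition. This lets us enlarge the stem, and it handles case (a) of Lemma 1. In case (b), shrink $X$ to a reservoir on which the witnessing guess is constant.

**$\mathsf{COH}$** asks, given sets $R_0,R_1,\dots$, for an infinite set almost contained in $R_i$ or its complement for each $i$. Run the preceding construction with any computable tournament. At step $i$, also shrink $X$ to an infinite one of $X\cap R_i$ and $X\setminus R_i$.

### Proof of Theorem B

Every principle listed in the theory preserves $k$ targets. So for any $k$ targets preserved by $\emptyset$, the theory has an $\omega$-model consisting of good sets.

For $\mathsf{STS}^2_k$, use the targets $h_j$ and the colouring $f_c$ constructed above, with $n=2$. By (3), the model contains no infinite thin set for $f_c$.

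For $\mathsf{SADS}$, we use a variant of an observation of Jockusch recorded in [8]. Take a $\Delta^0_2$ real $\alpha$ such that neither its left nor its right rational cut is c.e. Any $\Delta^0_2$ real with 1-generic binary expansion will do. Use the two targets saying that these cuts are not c.e., repeating one of them to obtain $k$ targets.

Let $(q_s)$ be a computable sequence of distinct rationals converging to $\alpha$, and put $s\prec t$ iff $q_s<q_t$. Any infinite subset of $\{s:q_s<\alpha\}$ enumerates the left cut, and any infinite subset of $\{s:q_s>\alpha\}$ enumerates the right cut. In particular, neither of these complementary sets is cofinite, so both are infinite.

Each element of the first set has finitely many $\prec$-predecessors, and each element of the second has finitely many $\prec$-successors. Thus $\prec$ has type $\omega+\omega^*$, and every infinite monotone sequence lies within one of the two sets. No such sequence is good, so $\mathsf{SADS}$ fails in the model. ∎
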